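\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hatC}{\hat{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Common iterates of bicritical maps]{A short proof of the common iterate theorem for bicritical rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch, Lindsey and Sharland proved that bicritical rational maps with a common iterate have the same critical points and the same critical values. We give a short proof which treats all degrees at once and does not use deck groups of iterates. The same argument yields their theorem that, in even degree and apart from power maps, the two maps have the same second iterate.
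\end{abstract}

\maketitle

\section{Introduction}

A general rational map $f$ of degree $d\geq 2$ can be recovered from its $k$th iterate $f^k$ (\cite{Ye,PakPeriodic}), but special maps cannot. This note concerns \emph{bicritical} maps, the rational maps with exactly two critical points. We write $\cC_f$ for the set of critical points of $f$ and $\cV_f$ for its set of critical values. Our aim is a short proof of the main theorem of Koch, Lindsey and Sharland \cite{KLS}.

\begin{theorem}[{\cite[Theorem 1.1]{KLS}}]\label{t:main}
If two bicritical rational maps $f$ and $g$ satisfy $f^k=g^k$ for some $k\geq 1$, then $\cC_f=\cC_g$ and $\cV_f=\cV_g$.
\end{theorem}

The proof also gives their second theorem with little extra work. A \emph{power map} is a map conjugate to $z\mapsto z^{\pm d}$, or equivalently a bicritical map with $\cC_f=\cV_f$.

\begin{theorem}[{\cite[Theorem 1.2]{KLS}}]\label{t:even}
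In the setting of Theorem~\ref{t:main}, assume that $f\neq g$, that the degree is even, and that $f$ is not a power map. Then $g=\mu\circ f=f\circ\mu$ for a M\"obius involution $\mu$. In particular, $f^2=g^2$, and $\mu$ is a nontrivial automorphism of both maps.
\end{theorem}

The proof of Theorem~\ref{t:main} in \cite{KLS} rests on the deck group of $f^k$, which is shown to be cyclic or dihedral using the classification of finite M\"obius groups. (These groups are studied further in \cite{KLSdeck}.) Most of the work lies in the case of quadratic maps whose two critical values have the same image. That case is subdivided according to the postcritical orbit, and it requires a count of critical points in fibers and a cross-ratio computation for Latt\`es maps. More recently, Pakovich \cite[\S3.2]{PakPeriodic} described all decompositions of the iterates of a quadratic map whose deck involution moves $\cV_f$ off itself. This gives Theorem~\ref{t:main} for such maps, but the hypothesis excludes the hard case. Other proofs, by Zieve (of Theorem~\ref{t:even} in degree $2$) and by Luallen and Zieve (of both theorems, as work in progress), are reported in \cite{KLS}. We have not seen them and cannot compare them with ours.

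We compare $f$ with $g$ directly, without trying to reconstruct either map from the iterate. There are two steps. First, if $\cV_f\neq\cV_g$, then the action of $f$ and $g$ on their critical values shows both that they do not commute and that they share a repelling fixed point. These two conclusions are incompatible. Second, equality of the critical values lets us write $g=f\circ\mu$ in such a way that $\mu\circ f$ again has $k$th iterate $f^k$. Repeating this exchange of factors $k$ times leads back to $g$, now written with a M\"obius factor on the left of $f$. Hence $\cC_f=\cC_g$.

Several ingredients are borrowed. Lemma~\ref{l:fiber} is the backward orbit argument of \cite[Lemmas 4.5, 5.2 and 6.3]{KLS}, stated and proved here once for all degrees, and a postcritical fixed point already plays a role in \cite[\S7]{KLS}. Linearizing at a common repelling fixed point is the method of Julia \cite{Julia} and Fatou \cite{Fatou} for commuting maps. Exchanging the factors of a composition goes back to Ritt \cite{Ritt}. Chains of such exchanges are studied by Pakovich \cite[\S2]{PakCommuting}, and a single exchange appears in \cite[Lemma 8.2]{KLS}. Our contribution is to combine these tools in the two steps above, which remove the need for the group theory and the quadratic case analysis.

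We detect the critical values in Section~\ref{s:values} and the critical points in Section~\ref{s:points}, which completes the proof of Theorem~\ref{t:main}. Section~\ref{s:even} contains the proof of Theorem~\ref{t:even}. The example and the remark are not used in either proof.

\section{Detecting the critical values}\label{s:values}

Let $f$ be bicritical of degree $d$. By the Riemann--Hurwitz formula, both critical points have local degree $d$. So each critical point is the only point in its fiber, and $\cV_f$ has exactly two elements.

We use two textbook facts from complex dynamics.
\begin{itemize}
\item[(K)] Near a fixed point with multiplier $\lambda$, where $|\lambda|>1$, a holomorphic map takes the form $w\mapsto\lambda w$ in a suitable local coordinate (Koenigs; see \cite[Theorem 8.2]{Milnor}).
\item[(P)] If every critical point of a rational map of degree at least $2$ has a finite forward orbit, then every fixed point is either critical or repelling (\cite[Corollary 14.5]{Milnor}).
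\end{itemize}

\begin{lemma}\label{l:fiber}
Let $f$ be bicritical, $k\geq 1$ and $x\notin\cV_f$. If every point of $f^{-k}(x)$ is a critical point of $f^k$, then $f^{-1}(x)=\cV_f$.
\end{lemma}

\begin{proof}
The set $E=\{y\in\hatC \mid f^{-1}(y)=\cV_f\}$ has at most one element. Put $S=\cV_f\cup E$. A point $y\notin S$ has $d\geq 2$ distinct preimages, and we claim that one of them lies outside $S$. If $E$ is empty, this holds because $f^{-1}(y)$ is not the two-point set $\cV_f=S$. Otherwise $\cV_f$ is the fiber over a point other than $y$, so $f^{-1}(y)$ misses $\cV_f$ and contains at most one point of $S$.

If $x\notin E$, we can therefore choose $x=x_0,x_1,\dots,x_k$ outside $S$ with $f(x_j)=x_{j-1}$. None of $x_1,\dots,x_k$ is critical for $f$, since their images are not in $\cV_f$. By the chain rule, $x_k\in f^{-k}(x)$ is not critical for $f^k$, contrary to the hypothesis.
\end{proof}

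\begin{lemma}\label{l:commute}
Let $\alpha$ be a repelling fixed point of a rational map $F$. If the rational maps $f$ and $g$ both fix $\alpha$ and commute with $F$, then $f\circ g=g\circ f$.
\end{lemma}

\begin{proof}
By (K), there is a coordinate $w$ centered at $\alpha$ in which $F(w)=\lambda w$, with $|\lambda|>1$. If $h(w)=\sum_{n\geq1}h_nw^n$ commutes with $F$, then $(\lambda^n-\lambda)h_n=0$ for all $n$, so $h$ is linear. Thus $f$ and $g$ are both linear in $w$. They commute near $\alpha$, and hence everywhere.
\end{proof}

\begin{proposition}\label{p:values}
If $f$ and $g$ are bicritical and $f^k=g^\ell$ for some $k,\ell\geq1$, then $\cV_f=\cV_g$.
\end{proposition}

\begin{proof}
Put $F=f^k=g^\ell$, and let $x\in\cV_g\setminus\cV_f$. Since $F=g\circ g^{\ell-1}$ and the only point of $g^{-1}(x)$ is critical for $g$, every point of $F^{-1}(x)$ is critical for $F$. Lemma~\ref{l:fiber} gives $f^{-1}(x)=\cV_f$. In particular, there is at most one such $x$. The same holds with $f$ and $g$ interchanged. So if $\cV_f\neq\cV_g$, there are distinct points $a,b,c$ with
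\begin{equation}\label{e:abc}
\cV_f=\{a,b\},\quad \cV_g=\{a,c\},\quad f(a)=f(b)=c,\quad g(a)=g(c)=b.
\end{equation}
As $F$ is an iterate of both maps, it takes the same value $\alpha$ at $a$, $b$ and $c$. It also commutes with both maps, so
\[
f(\alpha)=F(f(a))=F(c)=\alpha,\qquad g(\alpha)=F(g(a))=F(b)=\alpha.
\]
Since $f^k(\cV_f)=\{\alpha\}$, both critical orbits of $f$ are finite. Moreover, $\alpha$ is not critical for $f$: otherwise $f^{-1}(\alpha)=\{\alpha\}$ and so $F^{-1}(\alpha)=\{\alpha\}$, whereas this fiber contains $a$ and $b$. By (P), $\alpha$ is repelling for $f$, and hence for $F$. Now Lemma~\ref{l:commute} shows that $f$ and $g$ commute. But by \eqref{e:abc},
\[
f(g(a))=c\neq b=g(f(a)).\qedhere
\]
\end{proof}

The complex structure has to enter somewhere, because the proposition fails for topological branched covers.

\begin{example}
The linear maps $(x,y)\mapsto(-2y,x)$ and $(x,y)\mapsto(y,-2x)$ both have determinant $2$ and square $-2\,\id$. They induce orientation-preserving branched self-covers $f$ and $g$ of the sphere $(\mathbb{R}^2/\mathbb{Z}^2)/\{\pm1\}$, of degree $2$, with $f^2=g^2$. These covers realize \eqref{e:abc} with $a=(\frac12,\frac12)$, $b=(\frac12,0)$ and $c=(0,\frac12)$.
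\end{example}

\section{Detecting the critical points}\label{s:points}

The rest of the argument is algebraic. Nonconstant rational maps are surjective, so they can be cancelled from the right of a composition.

\begin{lemma}\label{l:exchange}
If $f$ and $g$ are bicritical and $f^k=g^k$, then there is a M\"obius transformation $\mu$ such that $g=f\circ\mu$ and $(\mu\circ f)^k=f^k$.
\end{lemma}

\begin{proof}
The two maps have the same degree $d$. By Proposition~\ref{p:values}, we may conjugate them simultaneously so that $\cV_f=\cV_g=\{0,\infty\}$. Each map then has a single zero and a single pole, so
\[
f(z)=\phi(z)^d\quad\text{and}\quad g(z)=\psi(z)^d
\]
for M\"obius transformations $\phi$ and $\psi$, where the exponent $d$ denotes an ordinary power. The equation $f^k=g^k$ says that $\phi\circ f^{k-1}$ and $\psi\circ g^{k-1}$ have the same $d$th power, so their quotient is a constant $d$th root of unity. Multiplying $\psi$ by this constant does not change $g$, and so we may assume that $\phi\circ f^{k-1}=\psi\circ g^{k-1}$.

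Put $\mu=\phi^{-1}\circ\psi$. Then $g=f\circ\mu$ and $\mu\circ g^{k-1}=f^{k-1}$, whence
\[
(\mu\circ f)^k=\mu\circ(f\circ\mu)^{k-1}\circ f=\mu\circ g^{k-1}\circ f=f^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:values} gives $\cV_f=\cV_g$. The map $\mu\circ f$ in Lemma~\ref{l:exchange} is again bicritical, so the lemma can be applied repeatedly. Starting from $g_0=g$, we obtain bicritical maps $g_j$ and M\"obius transformations $\mu_j$ with
\begin{equation}\label{e:chain}
g_j^k=f^k,\qquad g_j=f\circ\mu_j,\qquad g_{j+1}=\mu_j\circ f\qquad(j\geq0).
\end{equation}
Then $g_j\circ f=f\circ\mu_j\circ f=f\circ g_{j+1}$. Using this $k$ times, and then the fact that $g_k$ commutes with its own iterate $f^k$, we get
\[
g\circ f^k=f^k\circ g_k=g_k\circ f^k.
\]
Cancelling $f^k$ gives $g=g_k=\mu_{k-1}\circ f$. Therefore $\cC_g=\cC_f$.
\end{proof}

\begin{remark}
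Theorem~\ref{t:main} remains true if $f^k=g^\ell$ with $k>\ell\geq 1$. Proposition~\ref{p:values} still gives $\cV_f=\cV_g$. Let $c\in\cC_f$. Since $f(c)\in\cV_g$, the local degree of $f^k=g^\ell$ at each point of $f^{-(k-1)}(c)$ is at least $\deg g>\deg f$, so each such point is critical for $f^{k-1}$. By Lemma~\ref{l:fiber}, either $c\in\cV_f$ or $f^{-1}(c)=\cV_f$. The second alternative cannot hold for both critical points, so $\cV_f$ contains a critical point. But then $\cV_f$ is not a fiber of $f$, and the second alternative holds for neither. Thus $f$ is a power map, and $\cC_g\subseteq\cC_{g^\ell}=\cC_{f^k}=\cC_f$ forces $\cC_g=\cC_f$.
\end{remark}

\section{Shared iterates in even degree}\label{s:even}

To prove Theorem~\ref{t:even}, we show that the sequence $\mu_j$ in \eqref{e:chain} is constant. As in \cite[\S8]{KLS} and \cite[\S3.2]{PakPeriodic}, we identify a M\"obius transformation by its action on the critical points and critical values.

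\begin{proof}[Proof of Theorem~\ref{t:even}]
Take $g_j$ and $\mu_j$ as in \eqref{e:chain}. If $g_j\neq f$, then $\mu_j\neq\id$, and so $g_{j+1}\neq f$. By induction, no $g_j$ equals $f$.

By Theorem~\ref{t:main}, the map $f\circ\mu_j$ has critical set $\cC_f$, and the map $\mu_j\circ f$ has critical value set $\cV_f$. Hence $\mu_j$ preserves both pairs $\cC_f$ and $\cV_f$, and $\mu_j^2$ fixes $\cC_f\cup\cV_f$ pointwise. This union has at least three points because $f$ is not a power map, so $\mu_j^2=\id$.

Choose a coordinate in which $\cC_f=\{0,\infty\}$, so that $f$ is a function of $z^d$. If $\mu_j$ fixed $0$ and $\infty$, then $\mu_j(z)=\pm z$, and since $d$ is even we would have $g_j=f\circ\mu_j=f$. So every $\mu_j$ swaps the two critical points. The identity $\mu_j\circ f=f\circ\mu_{j+1}$ now shows that every $\mu_j$ swaps the two critical values as well. Thus the $\mu_j$ agree on $\cC_f\cup\cV_f$, and they are all the same involution $\mu$. It follows that
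\[
g=f\circ\mu_0=f\circ\mu_1=\mu_0\circ f,
\]
that is, $g=f\circ\mu=\mu\circ f$. So $\mu$ commutes with $f$ and with $g$, and $g^2=f\circ\mu^2\circ f=f^2$.
\end{proof}

\end{document}
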